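\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\F}{\mathbb{F}}

\title{Khovanov homology detects cubes of resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cube of resolutions can be formed from any finite set of disjoint crossing balls for a link in $S^3$. We show that such a cube comes from a planar diagram if and only if its Khovanov homology lies in one homological degree at each vertex and changes dimension along each edge. It follows that every link has a cube which Khovanov homology distinguishes from all other cubes. We also obtain descriptions of the crossing number and of alternating links that make no reference to a projection.
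\end{abstract}

\section{Introduction}

\subsection{Statement of results}

Kronheimer and Mrowka \cite{KM} showed that the unknot is determined by its Khovanov homology \cite{Kh}. The same has since been proved for several small knots, among them the trefoils, the figure-eight and the cinquefoils \cite{BaS,BDLLS,BHS}, and for unlinks \cite{HN,BS}. Very recently, Cheng \cite{Cheng} showed that the torsion alone detects the unknot. A single Khovanov homology group cannot determine an arbitrary knot, since there are infinite families of knots on which it is constant \cite{Watson}. This paper proves a detection theorem that applies to every knot and link, using finitely many groups instead of one.

The setting is that of \cite[section 6]{KM}. Let $K\subset S^3$ be a link, and let $B_1,\dots,B_N$ be disjoint balls, in each of which $K$ is identified with a standard crossing. Smoothing these crossings gives links $K_v$, for $v\in\{0,1\}^N$. We call this family a \emph{cube} of dimension $N$, with \emph{vertices} $K_v$ and \emph{apex} $K$. Outside the balls, the strands may be knotted and linked in any way. The cube is \emph{planar} if the balls are all the crossings of a diagram of $K$ on some embedded $2$-sphere. We write $\Kh$ for unreduced Khovanov homology over the field $\F$ of two elements. Our links are unoriented, so gradings are relative.

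\begin{theorem}\label{thm:detect}
Every link $K\subset S^3$ is the apex of a cube $(K_v)$ with the following property. If $(K'_v)$ is any cube of the same dimension, with apex $K'$, and
\[
 \Kh(K'_v)\cong\Kh(K_v)\qquad\text{for all } v
\]
as graded vector spaces, then there is an orientation-preserving homeomorphism of $S^3$ which carries $K'$ to $K$ and each $K'_v$ to $K_v$.
\end{theorem}

The cube $(K_v)$ in this theorem will be planar, so its groups record only numbers of circles. Recovering a suitable diagram from these numbers is a matter of graph theory. The real issue is to exclude all the non-planar cubes. Call a cube \emph{elementary} if
\begin{enumerate}
\item[(a)] each $\Kh(K_v)$ is supported in a single homological degree; and
\item[(b)] $\dim\Kh(K_v)\ne\dim\Kh(K_u)$ whenever $v$ and $u$ differ in exactly one coordinate.
\end{enumerate}
A planar cube clearly has these properties. Our main result is the converse.

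\begin{theorem}\label{thm:main}
A cube in $S^3$ is planar if and only if it is elementary.
\end{theorem}

\begin{corollary}
The crossing number of a link $K$ is the least dimension of an elementary cube with apex $K$. \qed
\end{corollary}

Greene \cite{Greene} and Howie \cite{Howie} characterized alternating links in terms of spanning surfaces. Theorem~\ref{thm:main} gives a characterization of a different sort.

\begin{corollary}\label{cor:alt}
A non-split link is alternating if and only if it is the apex of an elementary cube in which $\sum_i v_i$ takes the same value at all vertices with $\dim\Kh(K_v)=2$.
\end{corollary}

Known results imply that the vertices of an elementary cube are unlinks (Lemma~\ref{lem:unlink}). So each of the $2^N$ vertices lies on some sphere, and we have to find one sphere that serves for all of them. We do this by way of a surface with boundary, a \emph{ribbon}, made from one disk in each ball and one band along each strand outside. A ribbon is \emph{untwisted} if it has genus zero and its Seifert form vanishes. Theorem~\ref{thm:main} follows from the next two propositions.

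\begin{proposition}\label{prop:exists}
An elementary cube has an untwisted ribbon.
\end{proposition}

\begin{proposition}\label{prop:sphere}
If all the vertices of a cube are unlinks, then every untwisted ribbon for the cube is contained in an embedded $2$-sphere.
\end{proposition}

The closest earlier work concerns spatial graphs. A cube is essentially a rigid-vertex graph, and the idea of studying such a graph through the links obtained by filling its vertices is due to Kauffman \cite{Kauffman}. Our induction is modeled on the planarity criterion of Scharlemann and Thompson \cite{ST}, and on the deletion--contraction theorem for flat embeddings of Robertson, Seymour and Thomas \cite{RST}. Their hypotheses are about the complements of subgraphs or minors, whereas ours are about links only. The combinatorial part of Proposition~\ref{prop:exists} is a version of a theorem of Manturov \cite{Man2} on linkless framed $4$-valent graphs. That theorem gives planarity of the abstract graph, not of the given embedding.

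\begin{remarks}
Theorem~\ref{thm:detect} does not add to the list of knots that are detected by $\Kh(K)$ alone. Deciding which knots those are is a harder problem, and it is not solved here.

Condition (b) cannot be dropped: the Hopf link is the apex of a $1$-dimensional cube whose two vertices are unknots. Nor can Khovanov homology be replaced by the Jones polynomial in Theorem~\ref{thm:main}, even for $N=0$, because there are non-trivial links with the Jones polynomial of an unlink \cite{EKT}.
\end{remarks}

\subsection{Outline}

Section~\ref{sec:frames} contains the definitions. In section~\ref{sec:disks} we show that a knot which bounds a disk in the complement of each vertex separately also bounds a disk in the complement of all of them at once. This step uses Khovanov homology for a second time, through the split link detection theorem of Lipshitz and Sarkar \cite{LS}. Proposition~\ref{prop:exists} is proved in section~\ref{sec:ribbons}, using linking matrices in branched double covers. Proposition~\ref{prop:sphere} is proved in section~\ref{sec:sphere}. The induction leaves two small cases, which are settled by theorems of Scharlemann and Gabai. Section~\ref{sec:recover} deduces Theorem~\ref{thm:detect} and Corollary~\ref{cor:alt}.

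\section{Cubes and frames}\label{sec:frames}

\subsection{Frames and their ribbons}\label{subsec:frames}

We work in the PL category, and $S^3$ is oriented.

\begin{definition}
A \emph{frame} consists of disjoint balls $B_1,\dots,B_N\subset S^3$, a properly embedded disk $\Delta_i\subset B_i$ with four marked points on $\partial\Delta_i$ for each $i$, and a non-empty compact $1$-manifold
\[
 E\subset S^3\setminus\textstyle\bigcup_i\operatorname{int}B_i,
\]
properly embedded, whose boundary is the set of marked points. The \emph{graph} of the frame is $X=E\cup\Delta_1\cup\dots\cup\Delta_N$.
\end{definition}

The components of $E$ are called \emph{strands}; some may be closed. The marked points divide $\partial\Delta_i$ into four arcs, the \emph{corners} at $B_i$. There are two ways to join the marked points by disjoint arcs in $\Delta_i$, and each cuts off a pair of opposite corners. Label these smoothings $t_0$ and $t_1$. The link $K_v$ is the union of $E$ with the tangles $t_{v_i}\subset B_i$. The apex is obtained by placing in each ball the crossing whose $0$- and $1$-smoothings are $t_0$ and $t_1$. This crossing depends on the orientation of $S^3$, but not on the side from which $\Delta_i$ is viewed.

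Thus a cube is the same thing as a frame with labeled smoothings. It is planar when there is an embedded sphere $\Sigma\supset X$ with $\Sigma\cap B_i=\Delta_i$ for all $i$.

\begin{definition}
A \emph{ribbon} for a frame is a compact surface $F\subset S^3$ with $X\subset\operatorname{int}F$ and $F\cap B_i=\Delta_i$, which is a two-dimensional regular neighborhood of $X$. It is \emph{untwisted} if it is orientable, each component has genus zero, and the Seifert form on $H_1(F;\mathbb Z)$ is zero.
\end{definition}

Since $F\setminus X$ is a collar of $\partial F$, each corner and each side of each strand \emph{faces} one component of $\partial F$.

If a ribbon lies on a sphere $\Sigma$, then the cube is planar. Indeed, there is an isotopy of $S^3$, fixed on $F$, which flattens each $B_i$ until it meets $\Sigma$ only in $\Delta_i$, and we can apply its inverse to $\Sigma$. So Propositions~\ref{prop:exists} and~\ref{prop:sphere} imply Theorem~\ref{thm:main}.

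Filling one ball $B_j$ with $t_0$ or $t_1$ gives a frame with $N-1$ balls, which we call a \emph{face}. Its vertices are among the $K_v$. Let $a\subset F$ be the properly embedded arc which crosses $\Delta_j$ between the two arcs of the chosen smoothing and continues through the collar to $\partial F$ at both ends. Cutting $F$ along $a$ gives a ribbon for the face. It is a subsurface of $F$, so it is untwisted if $F$ is.

\subsection{The vertices}

The following lemma combines two known results. The second of them rests on the instanton spectral sequence of \cite{KM}.

\begin{lemma}\label{lem:unlink}
If $\Kh(L)$ is supported in a single homological degree, then $L$ is an unlink.
\end{lemma}

\begin{proof}
Orient $L$, and let $n$ be the number of components. Turner \cite{Turner} constructs a spectral sequence starting from $\Kh(L)$, in which every differential raises the homological degree by one. The limit has dimension $2^n$, with one generator in degree $2\operatorname{lk}(L',L\setminus L')$ for each sublink $L'$. Under our hypothesis the differentials vanish, so $\dim\Kh(L)=2^n$. All the numbers $\operatorname{lk}(L',L\setminus L')$ are zero, since this is so for $L'=\emptyset$. Taking $L'$ to have one or two components, we see that all pairwise linking numbers vanish.

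Xie and Zhang \cite{XZ} prove that an $n$-component link with $\dim\Kh(L)=2^n$ is obtained from unknots and Hopf links by connected sums and split unions. As the linking numbers vanish, no Hopf link occurs.
\end{proof}

A cube is therefore elementary exactly when its vertices are unlinks and adjacent vertices have different numbers of components.

\section{An application of split link detection}\label{sec:disks}

Let $L$ be a link diagram with two basepoints $p$ and $q$. Let $(\widetilde C(L),d)$ be the Khovanov complex over $\F$, reduced at $p$, and let $x$ be the basepoint operator at $q$. This is a chain map with $x^2=0$. The \emph{unrolled complex} is
\[
 C^{\mathrm{un}}(L)=\bigl(\widetilde C(L)\otimes\F((w)),\ d+wx\bigr).
\]

\begin{theorem}[Lipshitz--Sarkar \cite{LS}]\label{thm:LS}
The complex $C^{\mathrm{un}}(L)$ is acyclic if and only if there is a sphere in $S^3\setminus L$ that separates $p$ from $q$.
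\end{theorem}

Acyclicity is inherited by iterated mapping cones, and this allows us to pass from the vertices of a cube to the whole frame.

\begin{proposition}\label{prop:disk}
Let $A$ be a knot disjoint from the balls and strands of a frame. Suppose that, for each $v$, the knot $A$ bounds a disk disjoint from $K_v$. Then $A$ bounds a disk disjoint from $E\cup B_1\cup\dots\cup B_N$.
\end{proposition}

\begin{proof}
Fix a tangle $T$ in a ball, consisting of two arcs, such that the four-punctured boundary sphere is incompressible in the complement of $T$. For example, we can take the sum of the rational tangles $1/2$ and $1/3$, whose branched double cover is a trefoil exterior. Let $K_T$ be the link obtained by placing $T$ in every ball.

We first show that $A$ bounds a disk disjoint from $K_T$. Choose a diagram of $A\cup K_T$ in which the balls project to disjoint disks, each containing only a diagram of $T$. Take $p\in A$ and $q\in E$. Filter the unrolled complex by the number of $1$-smoothings among the crossings inside these disks. The associated graded complex is a direct sum of unrolled complexes, each belonging to a link $A\cup K_v$ with some split unknots added. These are acyclic by the hypothesis and Theorem~\ref{thm:LS}. The filtration is finite, so $C^{\mathrm{un}}(A\cup K_T)$ is acyclic, and a sphere separates $p$ from $q$.

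Every component of $K_T$ meets $E$, so $A$ can be separated in this way from each of them. In the decomposition of $A\cup K_T$ into non-split pieces, $A$ is therefore a piece by itself. Being unknotted, it bounds a disk $\delta$ disjoint from $K_T$.

We now move $\delta$ off the balls, one at a time. Suppose that it is disjoint from
\[
 Z=K_T\cup B_1\cup\dots\cup B_{i-1}.
\]
Any circle in $\delta$ has zero linking number with $K_T$. So if $S$ is a sphere transverse to $\delta$ and $K_T$ and disjoint from $A$, then each circle of $\delta\cap S$ divides $K_T\cap S$ into two sets of even size.

Make $\delta$ transverse to $\partial B_i$. By surgery along innermost disks, remove all the circles of intersection that bound disks in $\partial B_i$ containing no marked point. If no circle remains, then $\delta$ misses $B_i$. Otherwise, a circle that is innermost on $\delta$ bounds a subdisk $\delta'$, and separates the marked points into two pairs. By the choice of $T$, the disk $\delta'$ lies outside $B_i$. It cuts the exterior of $B_i$ into two balls, one of which contains $A$. Shrink that ball slightly to obtain a ball $U$ which contains $A$, is disjoint from $B_i$, and whose boundary meets $Z$ in exactly two points, both on $E$.

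Make $\delta$ transverse to $\partial U$. By the parity observation, every circle of $\delta\cap\partial U$ bounds a disk in $\partial U$ missing both points. Surgery removes all these circles and leaves a disk bounded by $A$ in $U\setminus Z$. This disk misses $Z\cup B_i$, which completes the induction.
\end{proof}

\begin{remark}
For a single ball, results of this type were obtained by sutured manifold and combinatorial methods; see for example \cite{EM}.
\end{remark}

\section{Construction of an untwisted ribbon}\label{sec:ribbons}

Throughout this section the cube is elementary.

\subsection{Planarity of the abstract graph}

\begin{lemma}\label{lem:abstract}
Each component of the $2$-complex $X$ can be embedded in $S^2$.
\end{lemma}

\begin{proof}
A component of $X$ is itself the graph of an elementary cube, so we may assume that $X$ is connected. A vertex with the fewest components is then a knot. Otherwise some ball would contain arcs from two different components, and changing the smoothing there would merge them. Call this knot $K_\emptyset$. For $S\subset\{1,\dots,N\}$, let $K_S$ be obtained from it by changing the smoothings indexed by $S$.

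Each ball determines a chord on the circle $K_\emptyset$. By condition (b), each $K_{\{i\}}$ has two components. For the same reason, $K_{\{i,j\}}$ has one component if the chords $i$ and $j$ are interlaced, and three components if they are not.

The double cover of $S^3$ branched over $K_\emptyset$ is $S^3$, and the preimage of $B_i$ is a solid torus. Changing the smoothing in $B_i$ performs an integral surgery on its core. Orient these cores, and let $Q$ be the linking matrix of the resulting framed link. The principal submatrix $Q_S$ presents the first homology of the branched double cover of $K_S$. Since $K_S$ is an unlink, that cover is $S^3$ or a connected sum of copies of $S^1\times S^2$. Hence
\begin{equation}\label{eq:det}
 |\det Q_S|=
 \begin{cases}
 1,&\text{if $K_S$ is a knot},\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
In particular, the symmetric matrix $Q$ has zero diagonal. Its entry $Q_{ij}$ is $\pm1$ when the chords $i$ and $j$ are interlaced, and is zero otherwise.

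Suppose that the interlacement graph of the chords has an odd cycle. A shortest one is an induced subgraph; let $S$ be its set of vertices. Only two permutations contribute to $\det Q_S$, namely the rotations by one step in either direction, and their contributions are equal. So $\det Q_S=\pm2$, contrary to \eqref{eq:det}. The chords can therefore be divided into two classes, with no two chords of the same class interlaced.

Now identify $K_\emptyset$ with the equator of $S^2$. The two arcs of $K_\emptyset$ in $\Delta_i$ divide that disk into a rectangle and two bigons. Surgery on $K_\emptyset$ along the rectangle gives two circles, so the rectangle can be embedded as a band in either hemisphere. Place the rectangles of one class in the northern hemisphere and those of the other class in the southern. They can be made disjoint, because their chords are not interlaced. Finally, place each bigon as a small bump on the side of the equator opposite to its rectangle.
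\end{proof}

\subsection{Proof of Proposition~\ref{prop:exists}}

Embed each component of $X$ in its own sphere and take a regular neighborhood. This abstract surface consists of enlargements of the disks $\Delta_i$, together with a band or annulus along each strand. We can realize it as a ribbon $F\subset S^3$, by choosing along each strand a band whose number of half-twists has the appropriate parity. Orient $F$. We are still free to insert full twists along any strand.

The regions of a $4$-valent plane graph have a checkerboard coloring, so the two sides of a strand always face different components of $\partial F$. Call two components of $\partial F$ \emph{adjacent} if they face the two sides of some strand.

Let $A$ and $A'$ be distinct components that are not adjacent. Two consecutive corners at a ball lie on the two sides of a strand, so they cannot both face $A\cup A'$. At each ball, then, there is a smoothing that cuts off all the corners facing $A\cup A'$. Let $v$ be a vertex with these smoothings. The link $A\cup A'$ is isotopic, through the collar, to a sublink of $K_v$. Since $K_v$ is an unlink, $\operatorname{lk}(A,A')=0$.

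Inserting a full twist along a strand changes the linking number of the two components facing that strand by $\pm1$, and leaves the linking number of every other pair unchanged. By twisting one strand for each adjacent pair, we can therefore arrange that any two distinct components of $\partial F$ have linking number zero.

Since $F$ has genus zero, its boundary components generate $H_1(F)$. The Seifert pairing of two distinct boundary components is their linking number, which is zero. Each boundary component is homologous to minus the sum of the other boundary components of the same component of $F$, so its pairing with itself is zero too. Thus $F$ is untwisted. \qed

\section{Proof of Proposition~\ref{prop:sphere}}\label{sec:sphere}

In this section all the vertices are unlinks and $F$ is an untwisted ribbon. We begin with the two cases that the induction will not reach.

\subsection{One ball}

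\begin{lemma}\label{lem:one}
If $X$ is connected and $N=1$, then $F$ lies on a sphere.
\end{lemma}

\begin{proof}
Here $F$ is a pair of pants, made of two annuli $F_1$, $F_2$ and a band joining them. The cores of the annuli form one vertex of the cube, so they form an unlink. Let $J_k$ be the boundary circle of $F_k$ to which the band is attached. The band sum of $J_1$ and $J_2$ is isotopic to the other vertex, and so is unknotted.

Scharlemann \cite{Sch} proved that if a band sum of a split link of two components is the unknot, then the band is trivial: some sphere separating the two components meets the band in a single transverse arc. Take such a sphere for $J_1\cup J_2$. After shrinking each $F_k$ towards $J_k$, it meets $F$ in just that arc. So $F$ is the boundary connected sum of $F_1$ and $F_2$. These annuli are unknotted, and they have framing zero because the Seifert form vanishes. Each lies on a sphere, and so does their sum.
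\end{proof}

\subsection{Two balls}

The next lemma is closely related to the classification of rational subtangle replacements by Baker and Buck \cite{BB}. We need only a simple case, which we deduce directly from Gabai's theorem.

\begin{lemma}\label{lem:two}
If $N=2$ and $E$ consists of four arcs running from $B_1$ to $B_2$, then $F$ lies on a sphere.
\end{lemma}

\begin{proof}
Let $W$ be the exterior of $B_1\cup B_2$, and let $M$ be its double cover branched along $E$. Then $\partial M$ consists of two tori $T_1$ and $T_2$. The two smoothings in $B_k$ determine two slopes on $T_k$, with intersection number one. Write $\alpha_0$ and $\alpha_1$ for the slopes on $T_1$.

The two faces obtained by filling $B_1$ are planar, by Lemma~\ref{lem:one}. In each of them, the tangle outside $B_2$ is thus a trivial tangle parallel to two opposite corners of $B_2$. The two faces give different pairs of corners, since they join the marked points differently. It follows that the Dehn fillings $M(\alpha_0)$ and $M(\alpha_1)$ are solid tori, and that their meridians $\beta_0$ and $\beta_1$ are the two smoothing slopes on $T_2$, in some order.

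Let $\kappa\subset M(\alpha_0)$ be the core of the filling. It has an integral surgery giving a solid torus with a different meridian, so it does not lie in a ball. Gabai \cite{Gabai} proved that a knot in a solid torus which does not lie in a ball and has a non-trivial solid torus surgery is a $0$- or $1$-bridge braid. In particular $\kappa$ is a closed braid, say on $k\ge1$ strands.

The group $H_1(M)$ is freely generated by $\alpha_0$ and a longitude $\ell$ on $T_2$. With suitable orientations we have
\[
 \beta_0=k\alpha_0,\qquad \alpha_1=r\alpha_0+k\ell
\]
for some integer $r$. Since $H_1(M(\alpha_1))=\mathbb Z$, the integers $r$ and $k$ are coprime. The kernel of $H_1(T_2)\to H_1(M(\alpha_1))$ is then generated by $r\beta_0+k^2\ell$. This class is $\pm\beta_1$, which meets $\beta_0$ once, so $k=1$. Thus $\kappa$ is a core of the solid torus and $M\cong T^2\times[0,1]$.

By Kim and Tollefson \cite{KT}, an involution of $T^2\times[0,1]$ that preserves each boundary component is conjugate to the product of an involution of $T^2$ with the identity. So $(W,E)$ is a product $(S^2,\text{four points})\times[0,1]$, and the product structure matches $\alpha_\epsilon$ with $\beta_\epsilon$. On a sphere with four marked points, a pair of disjoint arcs joining the points is determined up to isotopy by its slope. The circle $\partial\Delta_k$ is the union of two such pairs, and is determined by their two slopes. We can therefore adjust the product structure so that the annulus $\partial\Delta_1\times[0,1]$, which contains $E$, ends on $\partial\Delta_2$. Together with $\Delta_1$ and $\Delta_2$, it forms a sphere containing $X$.

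Let $F'$ be a regular neighborhood of $X$ in this sphere. Up to isotopy, $F$ is obtained from $F'$ by inserting some number $n_e$ of half-twists along each strand $e$. The $n_e$ all have the same parity, as $F$ is orientable. If they were all odd, $F$ would have genus one, so they are all even. The two components of $\partial F$ that face $e$ then have linking number $\pm n_e/2$. Hence every $n_e$ is zero, and $F$ is isotopic to $F'$.
\end{proof}

\subsection{The induction}

We argue by induction on $N$ and, for fixed $N$, on the number of closed strands. If $N=0$, then $F$ is a union of zero-framed annuli whose cores form an unlink, and the result is clear. So let $N\ge1$. The inductive hypothesis is in force for the next lemma.

\begin{lemma}\label{lem:cap}
Let $A$ be a component of $\partial F$, and suppose there is a ball $B_j$ none of whose corners faces $A$. Then there is an embedded disk $\delta$ with $\delta\cap F=\partial\delta=A$.
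\end{lemma}

\begin{proof}
Let $F^0$ and $F^1$ be the ribbons for the two faces obtained by filling $B_j$, as in section~\ref{subsec:frames}. The arcs along which $F$ is cut do not meet $A$, so $A$ is a boundary component of both. By induction, each $F^\epsilon$ lies on a sphere $\Sigma^\epsilon$. If $v_j=\epsilon$, then $A$ and $K_v$ are disjoint and both lie on $\Sigma^\epsilon$. So $A$ bounds a disk, to one side of that sphere, which misses $K_v$. This applies to every $v$, and Proposition~\ref{prop:disk} shows that $A$ is null-homotopic in the complement of $E\cup\bigcup B_i$.

Let $V$ be a regular neighborhood of $E\cup\bigcup B_i$ in which $F$ is properly embedded. Then $A\subset\partial V$ is null-homotopic in the exterior of $V$, and Dehn's lemma supplies the disk.
\end{proof}

Suppose first that $E$ has a closed strand, and let $F_1$ be the annular component of $F$ containing it. By the lemma, one boundary circle of $F_1$ can be capped off, giving a disk $F_1\cup\delta$ disjoint from $F\setminus F_1$. By induction, $F\setminus F_1$ lies on a sphere. The complement of $F\setminus F_1$ is connected, so within it we can shrink the disk and move it onto that sphere. This deals with closed strands, and we now assume that there are none.

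Call a component $A$ of $\partial F$ \emph{removable} if
\begin{enumerate}
\item[(i)] some ball has no corner facing $A$; and
\item[(ii)] at some ball, one corner faces $A$ and the opposite corner does not.
\end{enumerate}
Suppose that $A$ is removable. By (i), there is a disk $\delta$ as in Lemma~\ref{lem:cap}. Let $a\subset F$ be the arc through the two opposite corners in (ii), so that $a$ has exactly one endpoint on $A$. Write $F=F'\cup\nu$, where $\nu$ is a rectangular neighborhood of $a$ and $F'$ is the ribbon of the corresponding face. The union $\nu\cup\delta$ is a disk. It meets $F'$ in a single arc of $\partial F'$, made of the two sides of $\nu$ parallel to $a$ and the part of $A$ outside $\nu$. So $F\cup\delta$ is ambient isotopic to $F'$. By induction $F'$ lies on a sphere, and therefore $F$ does too.

It remains to find a removable component. Cap off the boundary of $F$ abstractly, to obtain a union of spheres. At each ball, at least one pair of opposite corners faces two different components of $\partial F$. Otherwise one of these spheres would contain two closed curves meeting transversely in a single point. If $X$ is disconnected, then any component of $\partial F$ satisfying (ii) also satisfies (i), and we are done.

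If $X$ is connected, let $G$ and $G^*$ be the two checkerboard graphs of $X$ in the capped-off sphere. They are connected plane graphs, dual to each other, with one edge for each ball. Their vertices are the $N+2$ components of $\partial F$. A vertex is removable precisely when it is incident to an edge that is not a loop, but is not incident to every edge.

Suppose that no vertex is removable. One of the two graphs, say $G$, has at least two vertices. Each of these is incident to an edge that is not a loop, and hence to every edge. So $G$ consists of two vertices joined by $N$ parallel edges, and $G^*$ is a cycle of length $N$. If $N\ge3$, the vertices of $G^*$ are removable. So $N$ is $1$ or $2$, and these are the cases covered by Lemmas~\ref{lem:one} and~\ref{lem:two}. This proves Proposition~\ref{prop:sphere}, and with it Theorem~\ref{thm:main}. \qed

\section{Recovering the diagram}\label{sec:recover}

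\subsection{Spanning trees}

We identify $\{0,1\}^N$ with the set of subsets of $\{1,\dots,N\}$, and write $+$ for symmetric difference. Let $D$ be a connected diagram with a checkerboard coloring. Let $G$ be the graph whose vertices are the black regions and whose edges are the crossings, and let $u$ be the resolution whose circles bound the black regions. For a set of edges $S$, the link $K_{u+S}$ is the boundary of a regular neighborhood of the spanning subgraph with edge set $S$. Hence
\begin{equation}\label{eq:trees}
 \dim\Kh(K_{u+S})=2\quad\Longleftrightarrow\quad S\text{ is a spanning tree of }G.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $Z$ be a set of edges of $G$. If the size of $T+Z$ is the same for all spanning trees $T$, then $Z$ is a union of blocks of $G$.
\end{lemma}

\begin{proof}
Any two edges of a block lie on a common cycle. So if the conclusion fails, some cycle $C$ contains edges $e\in Z$ and $f\notin Z$. Extend $C\setminus\{f\}$ to a spanning tree $T$. Replacing $e$ by $f$ gives another spanning tree, and increases the size of $T+Z$ by two.
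\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alt}]
A connected alternating diagram can be colored so that $u=\emptyset$, and its cube then has the stated property by \eqref{eq:trees}. Conversely, an elementary cube with non-split apex comes from a connected diagram, by Theorem~\ref{thm:main}. If it has the stated property, then $u$ is a union of blocks, by \eqref{eq:trees} and Lemma~\ref{lem:blocks}. The diagram is therefore a connected sum of alternating diagrams, and the link is alternating.
\end{proof}

\subsection{Rigid diagrams}

The diagrams in the next lemma are closures of quasitoric braids, whose universality is proved in \cite{Man1}. We repeat the argument in order to control the parameters.

\begin{lemma}\label{lem:rigid}
Every link has a connected diagram with a checkerboard graph that is simple and $3$-connected.
\end{lemma}

\begin{proof}
Let the link have $n$ components, and present it as a closed braid. By conjugation and stabilization, arrange that all components use the same number $k\ge3$ of strands. Put $m=nk$ and $\rho=\sigma_1\cdots\sigma_{m-1}$. The permutation of the braid has the same cycle type as that of $\rho^n$. So after conjugation the braid is $\gamma\rho^n$, with $\gamma$ pure.

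In the diagram $\rho^m$, any two strands cross exactly twice. Change crossings so that the strands lie in separate layers, with strands $i$ and $j$ in the top two. The result is the trivial braid. Changing one or the other of the two crossings between those strands now gives the standard pure braid generator $A_{ij}$ or its inverse. It follows that the link has a diagram obtained by crossing changes from the closure of $\rho^s$, for some $s\ge3$.

Color this diagram so that the region containing the braid axis is black. The black graph consists of one or more concentric $s$-cycles joined by $s$ radial paths. These paths meet in a common vertex at their inner ends, and also at their outer ends if $m$ is even. This is the edge graph of a convex polyhedron, so it is simple and $3$-connected.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:detect}}

Take $(K_v)$ to be the cube of a diagram $D$ as in Lemma~\ref{lem:rigid}, with $G$ and $u$ as above. Let $(K'_v)$ be a cube with the same Khovanov homology at every vertex. It is elementary, so by Theorem~\ref{thm:main} it is the cube of a diagram $D'$. This diagram is connected, because some $K'_v$ is a knot. Color it, and define $G'$ and $u'$ accordingly. The edges of both graphs are labeled by $\{1,\dots,N\}$.

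Put $Z=u+u'$. By \eqref{eq:trees}, the spanning trees of $G'$ are exactly the sets $T+Z$, where $T$ is a spanning tree of $G$. These sets all have the same size, and $G$ has only one block. By Lemma~\ref{lem:blocks}, $Z$ is either empty or the set of all edges. Exchanging the colors of $D'$ replaces $u'$ by its complement, so we may assume that $u'=u$.

Now $G$ and $G'$ are connected graphs with the same spanning trees, and hence the same cycles. Two theorems of Whitney \cite{W1,W2} apply, since $G$ is simple and $3$-connected. First, there is an isomorphism $G'\to G$ preserving the labels of the edges. Second, this isomorphism extends to a homeomorphism between the spheres containing the graphs. We may take this homeomorphism to carry the graph of the frame of $D'$ to that of $D$. It carries $K'_u$ to $K_u$, so it respects the labeling of the two smoothings at every crossing.

A homeomorphism between embedded spheres extends to an orientation-preserving homeomorphism of $S^3$, once we choose the correspondence between their sides appropriately. We can take the extension to match the crossing balls. It then carries each $K'_v$ to $K_v$. The crossing in each ball is determined by the labeled smoothings and the orientation of $S^3$, so it also carries $K'$ to $K$. \qed

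\end{document}
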